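\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\let\pa=\partial
\let\f=\frac
\let\e=\varepsilon
\let\lam=\lambda
\let\D=\Delta
\let\na=\nabla
\let\wt=\widetilde
\def\R{\mathbb R}
\def\h{{\rm h}}
\def\v{{\rm v}}
\def\cE{{\mathcal E}}
\def\cJ{{\mathcal J}}
\def\cL{{\mathcal L}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cR{{\mathcal R}}
\def\dive{\mathop{\rm div}\nolimits}
\def\curl{\mathop{\rm curl}\nolimits}
\def\hh{{H^{\frac12,0}}}
\def\hm{{H^{-\frac12,0}}}
\newtheorem{defi}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{prop}{Proposition}[section]

\begin{document}
\title[Navier-Stokes system with large vertical viscosity]
{Global well-posedness of 3-D anisotropic Navier-Stokes system
beyond the perturbative range of the vertical viscous coefficient}
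\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the 3-D Navier-Stokes system with horizontal viscosity $1$ and vertical viscosity $\nu^2\geq1$. We prove that the Fujita-Kato solution is global if the critical $L^2$-based Morrey norm of the initial data is at most $c\nu$, and that this norm then grows at most by a universal factor. The order $\nu$ is optimal for this estimate. We also replace the condition $\nu\gtrsim M_0$ in the theorem of Liu and Zhang by $\nu^2\gtrsim M_0$, and obtain global solutions whenever $\|\curl v_0\|_{L^{3/2}}\leq c\nu^{4/3}$ or $\|v_0\|_{\dot H^{1/2}}\leq c\nu^{5/4}$.
\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the size of the initial data for which a large vertical viscosity guarantees global regularity for the system
\begin{equation*}(NS_\nu)\quad\left\{\begin{array}{l}
\pa_tv+v\cdot\na v-\D_\h v-\nu^2\pa_3^2v+\na P=0,\qquad (t,x)\in\R^+\times\R^3,\\
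\dive v=0,\\
v|_{t=0}=v_0.
\end{array}\right.\end{equation*}
Here $v=(v^\h,v^3)$ is the velocity, $P$ is the pressure, and $\D_\h=\pa_1^2+\pa_2^2$. Systems of this type are related to flows in thin domains \cite{RS}.

For $\nu=1$, solutions are global when the data are small in the homogeneous Sobolev space $H^{\f12}$ (Fujita and Kato \cite{FK}), in $L^3$ (Kato \cite{Ka}), or in $BMO^{-1}$ (Koch and Tataru \cite{KT}). The case of large $\nu$ was first studied by Liu and Zhang \cite[Theorem 1.1]{LZ}. For $\curl v_0\in L^{\f32}$ they proved global well-posedness provided that
\begin{equation}\label{LZ}
\nu\geq C\bigl(M_0+M_0^{\f14}\bigr),\qquad
M_0:=\|\omega_0\|_{L^{\f32}}^{\f32}+\|\na v_0^3\|_{\hm}^2,\qquad \omega_0:=\pa_1v_0^2-\pa_2v_0^1 .
\end{equation}
Paicu and Zhang \cite{PZ} then allowed any horizontal viscosity, as well as a large slowly varying part in the data, in the spirit of Chemin and Gallagher \cite{CG}. For horizontal viscosity $1$, a quadratic expression in critical Besov norms of the remaining part has to be $O(\nu^{\f14})$. Hao and Liu \cite[Corollary 1.1]{HL} treated three different viscosities. For $(NS_\nu)$ their condition is $\nu^2\gg\|v_0\|_{L^2}^{4(p-3)}\|v_0\|_{L^p}^{2p}$ with $3<p<\infty$, which forces $\|v_0\|_{L^3}\lesssim\nu^{\f13}$.

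Apart from the slowly varying part in \cite{PZ}, these works treat the convection as a perturbation of the dissipation. In fact the powers in \eqref{LZ} are, for large $\nu$, those given by Kato's iteration (Remark \ref{rkKato}). Our results reach flows whose horizontal Reynolds number is of order $\nu$.

\begin{defi}
{\sl The critical Morrey norm and the anisotropic Sobolev norms are
$$\|a\|_{\cM}^2:=\sup_{x\in\R^3,\,r>0}\f1r\int_{B(x,r)}|a|^2\,dx',\qquad
\|a\|^2_{H^{s,s'}}:=\int_{\R^3}|\xi_\h|^{2s}|\xi_3|^{2s'}|\widehat a(\xi)|^2\,d\xi.$$}
\end{defi}

\noindent{\bf Notations:} All the spaces $H^s$ are homogeneous. We write $\na_\h=(\pa_1,\pa_2)$, $\na_\h^\perp=(-\pa_2,\pa_1)$, $L^q_\v(L^p_\h)=L^q(\R_{x_3};L^p(\R^2))$, $a_\pm=\max(\pm a,0)$, and
$$\cE_T:=C([0,T[;H^{\f12})\cap L^2_{\rm loc}([0,T[;H^{\f32}).$$
The constant in $a\lesssim b$ is universal. In particular it does not depend on $\nu$.

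\smallskip
Our first result is the following.

\begin{thm}\label{thm1}
{\sl There are universal constants $c,C>0$ with the following property. Let $\nu\geq1$, and let $v_0\in H^{\f12}$ be divergence free with
\begin{equation}\label{cond1}
\|v_0\|_{\cM}\leq c\,\nu.
\end{equation}
Then $(NS_\nu)$ has a unique global solution $v\in\cE_\infty$, and for all $t>0$
\begin{equation}\label{est1}
\|v(t)\|_{\cM}+\sqrt t\,\|v^3(t)\|_{L^\infty}\leq C\|v_0\|_{\cM}.
\end{equation}}
\end{thm}

No bound on $\|v_0\|_{H^{\f12}}$ is required. The space $\cM$ contains $L^3$, $L^{3,\infty}$ and $L^\infty_\v(L^2_\h)$. It is thus enough that $\|v_0\|_{L^3}\leq c\nu$, or that the energy of $v_0$ on every horizontal plane be at most $c\nu^2$. For general viscosities $\nu_\v\geq\nu_\h>0$, condition \eqref{cond1} becomes $\|v_0\|_\cM\leq c\sqrt{\nu_\h\nu_\v}$.

In the norms of \cite{LZ} we obtain higher powers of $\nu$.

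\begin{thm}\label{thm2}
{\sl There are universal constants $c,C>0$ with the following property. Let $\nu\geq1$, and let $v_0$ be divergence free. Assume that $v_0=a_0+b_0$ with $a_0,b_0\in H^{\f12}$ and
\begin{equation}\label{cond2}
\nu^{-\f43}\|\na_\h a_0\|_{L^{\f32}}+\nu^{-\f54}\|b_0\|_{\hh}\leq c.
\end{equation}
Then $(NS_\nu)$ has a unique global solution $v\in\cE_\infty$. In particular, this holds for every divergence free $v_0\in H^{\f12}$ such that
\begin{equation}\label{cond3}
\nu\geq C\Bigl(\|\omega_0\|_{L^{\f32}}^{\f34}+\|\na v_0^3\|_{\hm}^{\f45}\Bigr).
\end{equation}}
\end{thm}

For $\nu\geq1$, condition \eqref{cond3} follows from $\nu^2\geq C'M_0$ with $C'$ universal, whereas \eqref{LZ} requires $\nu\geq CM_0$. Taking $b_0=0$ or $a_0=0$ in \eqref{cond2} gives the sufficient conditions $\|\curl v_0\|_{L^{\f32}}\leq c\nu^{\f43}$ and $\|v_0\|_{H^{\f12}}\leq c\nu^{\f54}$.

Our last result shows that the order of $\nu$ in Theorem \ref{thm1} cannot be improved.

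\begin{thm}\label{thm3}
{\sl For every $A>0$ there exist $K,\nu_0>0$ such that, for every $\nu\geq\nu_0$, the system $(NS_\nu)$ has a global smooth solution of finite energy with
$$0<\|v_0\|_\cM\leq K\nu\qquad\mbox{and}\qquad\sup_{t>0}\|v(t)\|_\cM\geq A\|v_0\|_\cM.$$
Hence \eqref{est1} fails, whatever the constant $C$, if $c\nu$ in \eqref{cond1} is replaced by a function $\Phi(\nu)$ with $\limsup_{\nu\to\infty}\Phi(\nu)/\nu=\infty$.}
\end{thm}

\begin{rmk}
Theorem \ref{thm3} concerns the estimate \eqref{est1}, and no singular solution is constructed. We do not know whether the exponents $\f43$ and $\f54$ in Theorem \ref{thm2} are optimal. The examples of Theorem \ref{thm3} have size $\nu^{\f53}$ and $\nu^{\f32}$ in the corresponding norms. Also, \cite{LZ} gives under \eqref{LZ} the bound $\|\omega(t)\|_{L^{3/2}}^{3/2}+\|\na v^3(t)\|_{\hm}^2\leq2M_0$, which we do not claim in the larger range \eqref{cond3}.
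\end{rmk}

\noindent{\it Sketch of the paper}. Set $V(t,y):=\nu^{-1}v(t,y_\h,\nu y_3)$, $\Pi(t,y):=\nu^{-2}P(t,y_\h,\nu y_3)$, and
$$D:=(\nu\pa_1,\nu\pa_2,\pa_3),\qquad \cR_{jk}:=D_jD_k(D\cdot D)^{-1},\qquad \cL:=\pa_t+V\cdot D-\D .$$
With summation over repeated indices, $(NS_\nu)$ becomes
\begin{equation}\label{eqV}
\cL V+D\Pi=0,\qquad D\cdot V=0,\qquad \Pi=-\cR_{jk}(V^jV^k).
\end{equation}
The third component and the vertical vorticity $\zeta:=\pa_1V^2-\pa_2V^1$ satisfy
\begin{equation}\label{eqz}
\cL V^3=-\pa_3\Pi,\qquad \cL\zeta=\dive S,\qquad S:=V^3\,(-\pa_3V^2,\pa_3V^1,\zeta).
\end{equation}
The large factor $\nu$ occurs only in the horizontal transport and the horizontal pressure gradient. It therefore drops out of the energy and of the integral of $\zeta^2$ on each horizontal plane, and also out of the $L^p$ estimates of $V^3$. If $|V^3|\leq1$, the source $S$ is absorbed by the dissipation of energy on the same plane. The sum of the two planar quantities then obeys a one-dimensional parabolic inequality. This bounds the pressure, which in turn bounds $V^3$ in $L^\infty$.

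Section 2 introduces weighted norms adapted to $D$. Section 3 closes the above loop and proves Theorems \ref{thm1} and \ref{thm2}. Section 4 proves Theorem \ref{thm3} by focusing a slender jet.

Several ingredients come from earlier work. The use of the pair formed by the vertical vorticity and the vertical velocity is taken from Chemin and Zhang \cite{CZ} and from \cite{LZ}. For $\nu=1$, weighted energy estimates and regularity from small scaled energy are well developed; see \cite{BT,FL,KMT}. The $L^\infty$ bound uses the iteration of Moser \cite{Mo} and Alikakos \cite{Al}. Subtracting a regular part of the data before estimating the energy goes back to Calder\'on \cite{Ca}.

\begin{rmk}\label{rkKato}
For any $\nu>0$, the bilinear term in Duhamel's formula for \eqref{eqV} is bounded by $C\max(1,\nu)$ in the norm $\sup_tt^{\f14}\|\cdot\|_{L^6}$. The splitting \eqref{split} and the embeddings \eqref{emb} below give
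$$t^{\f14}\|e^{t\D}V_0\|_{L^6}\lesssim\nu^{-\f53}\|\omega_0\|_{L^{\f32}}+\nu^{-\f32}\|\na v_0^3\|_{\hm}.$$
So the iteration of \cite{Ka} yields a global solution when $\max(1,\nu)$ times the right-hand side is small. For $\nu\geq1$ this is the condition $M_0\leq c\nu$. For $\nu\leq1$ it already covers \eqref{LZ}, which is why we consider only $\nu\geq1$.
\end{rmk}

\section{Preliminaries}

From now on $\nu\geq1$. We use the Fujita-Kato theory (\cite{FK}, \cite[Chapter 5]{BCD}), which applies without change to $\D_\h+\nu^2\pa_3^2$. A divergence free $v_0\in H^{\f12}$ generates a unique maximal solution $v\in\cE_{T^*}$. It is smooth on $]0,T^*[$ with values in $H^s$ for every $s\geq\f12$. If $T^*<\infty$, then $\int_0^{T^*}\|\na v\|_{L^2}^4\,dt=\infty$. Moreover, as $t\to0$,
\begin{equation}\label{local}
t^{\f14}\|v(t)\|_{H^1}+t^{\f34}\|v(t)\|_{H^2}\to0,\qquad \|v(t)-v_0\|_{L^2}=O(t^{\f14}),
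\end{equation}
with rates that may depend on $\nu$ and $v_0$. The last bound follows from Duhamel's formula, since $v\otimes v$ is bounded in $L^{\f32}$. For $t>0$, $V$ and all its derivatives belong to $L^3\cap L^\infty\cap L^\infty_\v(L^3_\h)$. This justifies the weighted integrations by parts below.

\begin{defi}
{\sl Let $\rho_0(y):=(1+\nu^{-2}|y_\h|^2+y_3^2)^{-1}$. The letter $\rho$ denotes an arbitrary translate of $\rho_0$. With suprema over all translates, we set
$$\|f\|_{X_p}^p:=\sup_\rho\int_{\R^3}\rho|f|^p\,dy,\qquad
\|f\|_Y^2:=\sup_\rho\,\sup_{y_3}\int_{\R^2}\rho|f|^2\,dy_\h.$$}
\end{defi}

The norms $X_p$ are translation invariant and satisfy H\"older's inequality. Dilations with ratio in $[\f12,2]$ are uniformly bounded on $X_p$ and $Y$. We have
\begin{equation}\label{rho}
|D\rho|+|\na\rho|+|\na^2\rho|\lesssim\rho\leq1,\qquad \rho_0^{-1}\leq1+|y|^2.
\end{equation}
In particular $\rho$ is comparable to a constant on every unit cube.

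\begin{lem}\label{lem1}
{\sl Let $\cJ:=(1-\D_\h)^{-1}$, $1<p<\infty$, $0<t\leq1$ and $i\in\{0,1\}$. If $f$ belongs to some $L^q$ with $1<q<\infty$, then
\begin{gather}
\int\rho|\cR_{jk}f|^p\,dy\leq C_p\int\rho|f|^p\,dy,\label{CZ}\\
\|\na^ie^{t\D}f\|_{X_8}\lesssim t^{-\f i2-\f3{16}}\|f\|_{X_4},\qquad
\|\na_\h^i\cJ f\|_{X_8}\lesssim\|f\|_{X_2}^{\f14}\|f\|_Y^{\f34}.\label{young}
\end{gather}}
\end{lem}

\begin{proof}
The substitution $y_\h=\nu x_\h$, $y_3=x_3$ turns $\cR_{jk}$ into a double Riesz transform and $\rho_0$ into $(1+|x|^2)^{-1}$. This is a Muckenhoupt $A_p$ weight on $\R^3$, so \eqref{CZ} is the weighted Calder\'on-Zygmund inequality \cite[Chapter V]{St}.

Let $2\leq p\leq8$, $1+\f18=\f1p+\f1r$ and $I:=\int(1+|y|^2)|k|^r\,dy$. H\"older's inequality with three factors and \eqref{rho} give
$$|k*f(y)|^8\leq I^{8-\f8p}\Bigl(\int\rho_0(y')|f(y-y')|^p\,dy'\Bigr)^{\f8p-1}\bigl(|k|^r*|f|^p\bigr)(y).$$
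The middle factor is at most $\|f\|_{X_p}^{8-p}$. Integrating against $\rho$, we obtain $\|k*f\|_{X_8}\leq I^{\f1r}\|f\|_{X_p}$. For $p=4$ and the heat kernel, this is the first bound in \eqref{young}.

For the second bound we apply the same inequality to the horizontal convolution, with $p=2$ and $r=\f85$. The middle factor is now at most $\|f\|_Y^6$. The kernel of $\na_\h^i\cJ$ is $O(|y_\h|^{-1})$ and decays exponentially, so $I$ is finite.
\end{proof}

\begin{lem}\label{lem2}
{\sl For $0<\delta\leq1$ there hold
\begin{align}
\int\rho|g|h^2\,dy&\lesssim\|g\|_{X_2}\Bigl(\int\rho h^2\,dy\Bigr)^{\f14}\Bigl(\int\rho(h^2+|\na h|^2)\,dy\Bigr)^{\f34},\label{GN3}\\
\int\rho|g|h^2\,dy_\h&\lesssim\|g\|_Y\Bigl(\int\rho h^2\,dy_\h\Bigr)^{\f12}\Bigl(\int\rho(h^2+|\na_\h h|^2)\,dy_\h\Bigr)^{\f12},\label{GN2}\\
\int\rho h^2\,dy&\leq\delta\int\rho|\na h|^2\,dy+C\delta^{-\f32}\|h\|_{X_1}^2.\label{Nash}
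\end{align}}
\end{lem}

\begin{proof}
On a unit cube $Q$ we have $\int_Q|g|h^2\leq\|g\|_{L^2(Q)}\|h\|_{L^4(Q)}^2$ and $\|g\|_{L^2(Q)}\lesssim\|g\|_{X_2}$. We apply the Gagliardo-Nirenberg inequality to $h$, multiply by $\sup_Q\rho$, and sum over a tiling. This gives \eqref{GN3}. The same argument on unit squares gives \eqref{GN2}. For \eqref{Nash} we sum Nash's inequality
$$\|h\|_{L^2(Q)}^2\leq\delta\|\na h\|_{L^2(Q)}^2+C\delta^{-\f32}\|h\|_{L^1(Q)}^2,$$
after bounding one factor $\|h\|_{L^1(Q)}$ by $C\|h\|_{X_1}$.
\end{proof}

To treat Theorems \ref{thm1} and \ref{thm2} together, we define a number $\e$ and a field $U$ as follows.
\begin{itemize}
\item[(I)] For Theorem \ref{thm1}, $\e:=\nu^{-1}\|v_0\|_\cM$ and $U:=0$.
\item[(II)] For Theorem \ref{thm2}, $\e$ is the left-hand side of \eqref{cond2} and $U:=e^{t(\nu\D_\h+\pa_3^2)}V_0$.
\end{itemize}
Note the enhanced horizontal diffusivity in (II). We may assume $0<\e\leq1$. In both cases $w:=V-U$ solves
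\begin{equation}\label{eqw}
\cL w+D\Pi=-w\cdot DU-f,\qquad D\cdot w=0,
\end{equation}
where $f:=\pa_tU-\D U+U\cdot DU=f_1+\pa_3(U^3U)$ and
$$f_1:=(\nu-1)\D_\h U+\nu\sum_{j=1}^2\pa_j(U^jU).$$

\begin{lem}\label{lem3}
{\sl For all $t>0$,
\begin{multline}\label{estU}
t^{\f12}\|U\|_{L^\infty}+t\|DU\|_{L^\infty}+t^{\f5{24}}\|U\|_{X_4}+t^{\f{17}{24}}\|\pa_3U\|_{X_4}\\
+t^{\f14}\|\na_\h U\|_{L^2}+t^{\f34}\|f_1\|_{L^2}\lesssim\e.
\end{multline}}
\end{lem}

\begin{proof}
Only case (II) needs a proof. For a function $a$, set $\wt a(x):=\nu^{-\f12}a(\nu^{\f12}x_\h,\nu x_3)$. Then
$$U(t,y)=\nu^{-\f12}Z(t,\nu^{-\f12}y_\h,y_3),\qquad Z:=e^{t\D}(\wt a_0+\wt b_0),\qquad
\|\na_\h\wt a_0\|_{L^{\f32}}+\|\wt b_0\|_\hh=\e.$$
The horizontal Sobolev inequalities read
\begin{equation}\label{emb}
\|a\|_{L^{3/2}_\v(L^6_\h)}\lesssim\|\na_\h a\|_{L^{\f32}},\qquad\|b\|_{L^2_\v(L^4_\h)}\lesssim\|b\|_\hh.
\end{equation}
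Hence the heat kernel estimates give, for $i=0,1$,
$$t^{\f14}\|\na^i\na_\h Z\|_{L^2}+t^{\f5{24}}\|\na^iZ\|_{L^4_\v(L^6_\h)}+t^{\f12}\|\na^iZ\|_{L^\infty}\lesssim\e\,t^{-\f i2}.$$
On the other hand,
\begin{gather*}
\|U\|_{L^\infty}=\nu^{-\f12}\|Z\|_{L^\infty},\qquad\|DU\|_{L^\infty}\leq\|\na Z\|_{L^\infty},\\
\|\na_\h U\|_{L^2}=\nu^{-\f12}\|\na_\h Z\|_{L^2},\qquad\|\D_\h U\|_{L^2}=\nu^{-1}\|\D_\h Z\|_{L^2}.
\end{gather*}
Finally, $\|\rho\|_{L^\infty_\v(L^3_\h)}\lesssim\nu^{\f23}$, so that
$$\|\pa_3^iU\|_{X_4}\lesssim\nu^{\f16}\|\pa_3^iU\|_{L^4_\v(L^6_\h)}=\nu^{-\f16}\|\pa_3^iZ\|_{L^4_\v(L^6_\h)}.$$
These relations imply \eqref{estU}.
\end{proof}

\section{The proofs of Theorems \ref{thm1} and \ref{thm2}}

\subsection{{\it A priori} estimates} We work at unit scale and start with the energy.

\begin{prop}\label{prop1}
{\sl There is a universal $\e_0>0$ such that, if $\e\leq\e_0$, then
\begin{equation}\label{en1}
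\|w(t)\|_{X_2}\lesssim\e\qquad\mbox{for }t\leq1,\ t<T^*.
\end{equation}
If $T^*>1$, then also $\sup_\rho\int_{1/4}^1\int\rho|\na w|^2\,dy\,dt\lesssim\e^2$.}
\end{prop}

\begin{proof}
Let $E:=\int\rho|w|^2\,dy$ and $H:=\int\rho|\na w|^2\,dy$. By \eqref{eqw},
\begin{align*}
E'+2H={}&\int|w|^2(\D\rho+V\cdot D\rho)\,dy+2\int\Pi\,w\cdot D\rho\,dy\\
&-2\int\rho\,w\cdot(w\cdot DU+f_1)\,dy+2\int U^3U\cdot\pa_3(\rho w)\,dy.
\end{align*}
We apply \eqref{CZ} with $p=\f32$ to the part of $\Pi$ generated by $w\otimes w$, and with $p=2$ to the rest. This gives
$$\int\rho|\Pi||w|\,dy\lesssim\int\rho|w|^3\,dy+\|U\|_{L^\infty}E+\|U\|_{X_4}^2E^{\f12}.$$
By \eqref{GN3}, $\int\rho|w|^3\,dy\lesssim\|w\|_{X_2}(E+H)$. The terms containing $f_1$ and $U^3U$ are bounded by $C\|f_1\|_{L^2}E^{\f12}$ and $C\|U\|_{X_4}^2(E+H)^{\f12}$. Using \eqref{rho}, \eqref{estU} and Young's inequality, we find a universal $c_0>0$ such that, for $t\leq1$ and as long as $\|w\|_{X_2}\leq c_0$,
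\begin{equation}\label{en2}
E'+H\leq C\bigl(t^{-\f34}+\|DU\|_{L^\infty}\bigr)E+C\e^2t^{-\f56}.
\end{equation}

In case (I) we have $DU=0$, and for some $x_0\in\R^3$
$$E(0)=\nu^{-3}\int\f{|v_0(x)|^2\,dx}{1+\nu^{-2}|x-x_0|^2}\lesssim\nu^{-3}\sum_{k\geq0}4^{-k}\,2^k\nu\,\|v_0\|_\cM^2\lesssim\e^2.$$
Gronwall's lemma gives $E\lesssim\e^2$.

In case (II) we choose $\e_0$ so that $C\|DU\|_{L^\infty}\leq\f1{12t}$. Then
$$\bigl(t^{-\f1{12}}E\bigr)'\leq Ct^{-\f34}\bigl(t^{-\f1{12}}E\bigr)+C\e^2t^{-\f{11}{12}}.$$
By \eqref{local} and the same bound for $U-V_0$, we have $E=O(t^{\f12})$ as $t\to0$. Gronwall's lemma again gives $E\lesssim\e^2$.

These bounds are uniform in $\rho$, and $\|w(t)\|_{X_2}$ is continuous in $t$ because $w\in C([0,T^*[;L^3)$. For $\e_0$ small, a continuity argument proves \eqref{en1}. Integrating \eqref{en2} over $[\f14,1]$ gives the last assertion.
\end{proof}

For the rest of this subsection we assume that $T^*>1$, that $\e\leq\e_0$, and that for some $N\in[\e,1]$
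\begin{equation}\label{boot}
\cN[V](t):=\|V(t)\|_{X_8}+\|V^3(t)\|_{L^\infty}+\|w(t)\|_Y\leq N\qquad\mbox{on }[\tfrac14,1].
\end{equation}
We put
$$\eta:=\e^{\f13}N^{\f23}+N^2\geq\e.$$
On $[\f14,1]$, \eqref{estU} gives $\|U\|_{X_8}\lesssim\e$. Interpolating $w$ between $X_2$ and $X_8$, we get $\|V\|_{X_4}\lesssim\e^{\f13}N^{\f23}\leq N$. Together with \eqref{CZ} and \eqref{estU}, this shows that on $[\f14,1]$
\begin{equation}\label{small}
\|V\|_{X_4}+\|V\otimes V\|_{X_4}+\|\Pi\|_{X_2}+\|\Pi\|_{X_4}+\|f\|_{X_2}+\|V^3\pa_3U\|_{X_2}\lesssim\eta.
\end{equation}

\begin{prop}\label{prop2}
{\sl Under the assumption \eqref{boot}, $\|\zeta(1)\|_{X_2}+\|\zeta(1)\|_Y+\|w(1)\|_Y\lesssim\eta$.}
\end{prop}

\begin{proof}
Let $e:=\zeta^2+|w|^2$. By \eqref{eqz} and \eqref{eqw},
$$\cL e+2|\na\zeta|^2+2|\na w|^2=2\zeta\dive S-2D\cdot(\Pi w)-2w\cdot(w\cdot DU+f).$$
Fix $\rho$, and define three nonnegative functions of $(t,y_3)$ by
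\begin{gather*}
F:=\int\rho e\,dy_\h,\qquad H:=\int\rho(|\na\zeta|^2+|\na w|^2)\,dy_\h,\\
g^2:=\int\rho\bigl(\Pi^2+|f|^2+|V^3\pa_3U|^2\bigr)\,dy_\h.
\end{gather*}
By \eqref{small}, $\|g(t)\|_{L^2(\R)}\lesssim\eta$. Multiplying the equation for $e$ by $\rho$ and integrating in $y_\h$ only, we obtain
$$\pa_tF-\pa_3^2F+2H=\pa_3G+R,$$
where
\begin{align*}
G&:=\int\bigl(-\rho V^3e-2e\,\pa_3\rho+2\rho V^3\zeta^2-2\rho\,\Pi w^3\bigr)\,dy_\h,\\
R&:=\int\bigl(e(\D\rho+V\cdot D\rho)-2S\cdot\na(\rho\zeta)+2\Pi\,w\cdot D\rho-2\rho\,w\cdot(w\cdot DU+f)\bigr)\,dy_\h.
\end{align*}
Since $|V^3|\leq1$, we have $|G|\lesssim F+gF^{\f12}$ and $|S|\leq|\pa_3w|+|\zeta|+|V^3\pa_3U|$. Moreover,
$$2\int\rho|\pa_3w||\na\zeta|\,dy_\h\leq H,\qquad\int\rho|w|e\,dy_\h\lesssim F^{\f12}(F+H)^{\f12},$$
where the second bound follows from \eqref{GN2} and $\|w\|_Y\leq1$. In view of \eqref{rho} and \eqref{estU},
$$R\leq H+C(F^{\f12}+g)H^{\f12}+C(F+g^2)\leq2H+C(F+g^2).$$
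Therefore
\begin{equation}\label{1D}
\pa_tF-\pa_3^2F\leq\pa_3G+C(F+g^2)\qquad\mbox{on }[\tfrac14,1]\times\R.
\end{equation}

By Proposition \ref{prop1} and the bound on $\na_\h U$, there is $t_0\in[\f14,\f12]$, depending on $\rho$, with $\|F(t_0)\|_{L^1}\lesssim\e^2$. Integrating \eqref{1D} in $y_3$ gives $\|F(1)\|_{L^1}\lesssim\eta^2$.

Next let $\Phi(t):=\|F(t)\|_{L^\infty}$. Since the one-dimensional heat kernel is positive, \eqref{1D} implies
\begin{align*}
\Phi(t)&\lesssim\f{\e^2}{(t-t_0)^{\f12}}+\int_{t_0}^t\Bigl(\f{\Phi(s)+\eta^2}{(t-s)^{\f12}}+\f{\eta\,\Phi(s)^{\f12}}{(t-s)^{\f34}}\Bigr)ds\\
&\lesssim\f{\eta^2}{(t-t_0)^{\f12}}+\int_{t_0}^t\f{\Phi(s)}{(t-s)^{\f34}}\,ds.
\end{align*}
The singular Gronwall lemma yields $\Phi(1)\lesssim\eta^2$. Taking the supremum over $\rho$ finishes the proof.
\end{proof}

\begin{prop}\label{prop3}
{\sl Under the assumption \eqref{boot}, $\|V^3(1)\|_{L^\infty}+\|V^3(1)\|_{X_8}\lesssim\eta$.}
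\end{prop}

\begin{proof}
Let $u:=V^3/\eta$ and $\pi:=\Pi/\eta$. Then $\cL u=-\pa_3\pi$, and $\|u\|_{X_4}+\|\pi\|_{X_4}+\|V\|_{X_4}\lesssim1$ on $[\f14,1]$. For $p=2^k$ with $k\geq3$, set
$$h:=u^{\f p2},\qquad E:=\int\rho h^2\,dy,\qquad H:=\int\rho|\na h|^2\,dy.$$
Multiplying the equation by $p\rho u^{p-1}$ gives
$$E'+p(p-1)\int\rho u^{p-2}|\na u|^2\,dy=\int u^p(\D\rho+V\cdot D\rho)\,dy+p\int\pi\,\pa_3(\rho u^{p-1})\,dy.$$
By Young's inequality and $u^{p-2}\leq u^2+u^p$,
$$E'+H\lesssim p^2\int\rho\bigl(\pi^2u^2+(1+|V|^2+\pi^2)h^2\bigr)\,dy.$$
We apply \eqref{GN3} with $g=|V|^2+\pi^2$ and obtain
\begin{equation}\label{mos}
E'+\tfrac12H\leq Cp^8(1+E).
\end{equation}

Define $t_k:=\f12-2^{-k}$ and $m_k:=\max\bigl(1,\sup_{[t_k,1]}\|u\|_{X_{2^k}}^{2^k}\bigr)$ for $k\geq2$, so that $m_2\lesssim1$. On $[t_{k-1},1]$ we have $\|h\|_{X_1}\leq m:=m_{k-1}$. Whenever $E\geq2Cm^2$, the choice $\delta=(2Cm^2/E)^{\f23}$ in \eqref{Nash} gives $H\gtrsim m^{-\f43}E^{\f53}$. Hence, for suitable universal constants $c_1,C_1>0$, \eqref{mos} implies
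$$E'\leq-c_1m^{-\f43}E^{\f53}\qquad\mbox{whenever }E\geq C_1p^{12}m^2.$$
It follows that $E(t)\lesssim m^2\bigl(p^{12}+(t-t_{k-1})^{-\f32}\bigr)$, uniformly in $\rho$. Thus $m_k\leq C2^{12k}m_{k-1}^2$, and $m_k^{2^{-k}}$ is bounded by a universal constant. The case $k=3$ and the limit $k\to\infty$ give the two estimates.
\end{proof}

\begin{prop}\label{prop4}
{\sl Under the assumption \eqref{boot}, $\cN[V](1)\lesssim\eta$.}
\end{prop}

\begin{proof}
It remains to estimate $V^\h(1)$ in $X_8$. Write $\cR_{\h3}:=(\cR_{13},\cR_{23})$ and
$$V^\h=\cR_{33}V^\h-\cR_{\h3}V^3+W,$$
which defines $W$. The second term is $O(\eta)$ in $X_8$ at $t=1$, by \eqref{CZ} and Proposition \ref{prop3}.

\noindent$\bullet$ \underline{The estimate of $\cR_{33}V^\h$.}
Since $\cR_{33}D_j=\pa_3\cR_{j3}$, the system \eqref{eqV} gives
$$(\pa_t-\D)\cR_{33}V^\h=-\pa_3\bigl(\cR_{j3}(V^jV^\h)+\cR_{\h3}\Pi\bigr).$$
No factor $\nu$ is left. By Lemma \ref{lem1} and \eqref{small},
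$$\|\cR_{33}V^\h(1)\|_{X_8}\lesssim\|V(\tfrac12)\|_{X_4}+\eta\int_{\f12}^1(1-s)^{-\f{11}{16}}\,ds\lesssim\eta.$$

\noindent$\bullet$ \underline{The estimate of $W$.}
Since $\pa_3V^3=-\nu\dive_\h V^\h$, we have
$$(D\cdot D)W=\nu^2\D_\h V^\h+\nu\na_\h\pa_3V^3=\nu^2\na_\h^\perp\zeta.$$
Hence $\D_\h W=(1-\cR_{33})\na_\h^\perp\zeta$, and therefore
$$W=\cJ W-(1-\cR_{33})\na_\h^\perp\cJ\zeta.$$
The operator $\cJ$ commutes with $\cR_{jk}$ and is bounded on $X_8$. By Lemma \ref{lem1} and Propositions \ref{prop1} and \ref{prop2}, at $t=1$,
$$\|W\|_{X_8}\lesssim\|U\|_{X_8}+\|\cJ w\|_{X_8}+\|\na_\h\cJ\zeta\|_{X_8}\lesssim\eta.\qedhere$$
\end{proof}

\subsection{The proofs of Theorems \ref{thm1} and \ref{thm2}}
For $\lam>0$, the field $V_\lam(t,y):=\lam V(\lam^2t,\lam y)$ solves \eqref{eqV} and has lifespan $T^*/\lam^2$. The number $\e$ is invariant under this scaling, and the field $U$ associated with $V_\lam$ is $U_\lam$. Define
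$$n(\lam):=\cN[V_\lam](1),\qquad 0<\lam<\sqrt{T^*}.$$
For fixed $\nu$, the three norms in \eqref{boot} are controlled by the norm of $H^1\cap H^2$, because this space embeds in $L^8\cap L^\infty\cap L^\infty_\v(L^6_\h)$. So $n$ is continuous. By \eqref{local} and its analogue for $U$, $n(\lam)\to0$ as $\lam\to0$. Since $V_\lam(t,y)=t^{-\f12}V_{\lam\sqrt t}(1,y/\sqrt t)$, there is a universal $C_2\geq1$ such that
$$\cN[V_\lam](t)\leq C_2\,n(\lam\sqrt t)\qquad\mbox{for }t\in[\tfrac14,1].$$

Let $K_0\geq1$, and suppose that $n\leq K_0\e$ on $]0,\lam]$. If $C_2K_0\e\leq1$, Proposition \ref{prop4} applies to $V_\lam$ with $N=C_2K_0\e$ and gives
$$n(\lam)\leq C\bigl((C_2K_0)^{\f23}+(C_2K_0)^2\e\bigr)\e.$$
We first fix $K_0$ large and then the constant $c\geq\e$ small, so that the right-hand side is at most $\f12K_0\e$. By continuity,
\begin{equation}\label{nb}
n(\lam)\leq K_0\e\qquad\mbox{for all }\lam\in\,]0,\sqrt{T^*}[\,.
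\end{equation}

Suppose that $T^*<\infty$. By \eqref{nb}, the $L^4$ norms of $V(t)$ on unit cubes are uniformly bounded for $t\in[T^*/2,T^*[$. The argument for \eqref{GN3}, now without weight, gives
$$\f d{dt}\|\na V\|_{L^2}^2+\|\D V\|_{L^2}^2\leq\|V\cdot DV\|_{L^2}^2\leq\|\D V\|_{L^2}^2+C'\|\na V\|_{L^2}^2,$$
with $C'$ depending on $\nu$ and $T^*$. Thus $\|\na V\|_{L^2}$ stays bounded up to $T^*$, which is impossible. Hence $T^*=\infty$ in both cases (I) and (II).

Let us prove \eqref{est1} in case (I). The bound on $v^3$ is contained in \eqref{nb} with $\lam=\sqrt t$. If $r\geq\nu\sqrt t$, we apply \eqref{en1} to $V_\lam$ with $\lam=r/\nu$:
$$\f1r\int_{B(x,r)}|v(t)|^2\,dx'\leq2\nu^2\|V_\lam(t/\lam^2)\|_{X_2}^2\lesssim\nu^2\e^2=\|v_0\|_\cM^2.$$
If $r<\nu\sqrt t$, we take $\lam=\sqrt t$ and use \eqref{nb}:
$$\f1r\int_{B(x,r)}|v(t)|^2\,dx'\leq2\sup_{x_3'}\int_{|x_\h'-x_\h|<\nu\lam}|v(t)|^2\,dx_\h'\leq4\nu^2\|V_\lam(1)\|_Y^2\lesssim\|v_0\|_\cM^2.$$
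This proves Theorem \ref{thm1}.

To see that \eqref{cond3} implies \eqref{cond2}, we use the horizontal Helmholtz decomposition
\begin{equation}\label{split}
a_0:=(\na_\h^\perp\D_\h^{-1}\omega_0,0),\qquad b_0:=(-\na_\h\D_\h^{-1}\pa_3v_0^3,v_0^3).
\end{equation}
Both fields are obtained from $v_0$ by bounded Fourier multipliers, so they belong to $H^{\f12}$. Moreover, $\|\na_\h a_0\|_{L^{3/2}}\lesssim\|\omega_0\|_{L^{3/2}}$ and $\|b_0\|_\hh=\|\na v_0^3\|_\hm$. This proves Theorem \ref{thm2}.\qed

\section{Growth of the Morrey norm for data with a slow variable}

We now prove Theorem \ref{thm3} with an axisymmetric jet. As $\nu\to\infty$, its speed on the axis approximately solves Burgers' equation. Where this solution is compressed, the jet must become wide, and so it carries a large energy per unit height.

Write $r=|y_\h|$ and $z=y_3$. Let $0<\delta\leq\f1{10}$ and $\Lambda:=2|\log\delta|$. Choose $\alpha\in C_c^\infty(]-2,0[)$ with
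$$0\leq\alpha\leq1,\qquad\alpha'\geq-1,\qquad\alpha(-\tfrac12)=\tfrac12-\delta.$$
Choose also a smooth nonincreasing function $\beta$, equal to $1$ near $0$ and to $0$ on $[1,\infty[$, with $|\beta'|\leq2$. Set
$$\phi:=\alpha(z)\bigl(1-\delta^{\beta(r^2/2)}\bigr),\qquad q_0:=-r^{-1}\pa_r\phi.$$
Then $0\leq q_0\leq\Lambda\alpha\,\delta^{\beta(r^2/2)}$, and hence
\begin{equation}\label{data}
0\leq\phi\leq1,\qquad0\leq q_0\leq\Lambda,\qquad \Lambda^{-1}q_0+\phi\leq\alpha\leq z_-,\qquad\|\phi\|_{L^\infty_\v(L^2_\h)}^2\leq2\pi.
\end{equation}

Let $\mu\in\,]0,1[$ be a parameter, to be chosen in terms of $\delta$. In this section $\cL_\mu:=\pa_t+V\cdot D-\mu\D$, and $V$ is the solution of
$$\cL_\mu V+D\Pi=0,\qquad D\cdot V=0,\qquad V(0)=\phi\,e_3-(\cR_{j3}\phi)_{1\leq j\leq3}.$$
Then
\begin{equation}\label{vV}
v(t,x):=\f\nu\mu\,V\Bigl(\f t\mu,x_\h,\f{x_3}\nu\Bigr)
\end{equation}
solves $(NS_\nu)$. The field $V(0)$ and all its derivatives belong to $L^2$. The symbols of $\cR_{j3}$ are bounded by $1$ and tend to $0$ almost everywhere as $\nu\to\infty$. So $V(0)\to\phi e_3$ in $L^2\cap H^1$, hence in $L^\infty_\v(L^2_\h)$. By \eqref{data}, for $\nu$ large,
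\begin{equation}\label{init}
0<\|v_0\|_\cM\leq\sqrt2\,\|v_0\|_{L^\infty_\v(L^2_\h)}\leq4\nu/\mu.
\end{equation}

\subsection{{\it A priori} estimates}
In this subsection, bounds may depend on $\delta$ and $\mu$ but not on $\nu$. Limits are taken as $\nu\to\infty$, and space-time norms are taken over $[0,1]\times\R^3$.

\begin{lem}\label{lem4}
{\sl The solution $V$ is global, and $\Pi\to0$ in $L^2_{t,y}$.}
\end{lem}

\begin{proof}
By symmetry, $V=V^re_r+u\,e_3$ with $V^r$ and $u$ independent of the angle. As in the classical work of Ladyzhenskaya \cite{La} and of Ukhovskii and Yudovich \cite{UY}, the quantity
\begin{equation}\label{q}
q:=r^{-1}\bigl(\nu^{-1}\pa_3V^r-\pa_ru\bigr)
\end{equation}
satisfies
$$\cL_\mu'q:=\Bigl(\cL_\mu-\f{2\mu}r\pa_r\Bigr)q=0,\qquad q(0)=q_0.$$
The maximum principle gives $0\leq q\leq\Lambda$. The extra term has the good sign in energy estimates, because $\int\f2rq\,\pa_rq\,dy=-2\pi\int q^2|_{r=0}\,dz$. Thus $V$, $q$ are bounded in $L^\infty_t(L^2)$, and $\na V$, $\na q$ are bounded in $L^2_{t,y}$.

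Integrating $\nu\dive_\h V^\h=-\pa_3u$ over horizontal discs gives
\begin{equation}\label{Vr}
\nu|V^r(t,y)|\leq\|\pa_3u(t,\cdot,z)\|_{L^2_\h}.
\end{equation}
The vorticity $rq$ satisfies $(\cL_\mu+\mu r^{-2})(rq)=\nu V^rq$. Hence
$$\f d{dt}\|rq\|_{L^2}\leq\|\pa_3u\|_{L^2}\|q\|_{L^\infty_\v(L^2_\h)}\leq\|\pa_3u\|_{L^2}\bigl(\|q\|_{L^2}+\|\pa_3q\|_{L^2}\bigr).$$
Since $\|rq\|_{L^2}=\nu^{-1}\|DV\|_{L^2}$, the solution is global, and $\na_\h V$ is bounded in $L^\infty_t(L^2)$.

The field $V^\h$ has no horizontal curl, so
\begin{equation}\label{Vh}
\|V^r/r\|_{L^2}\leq\|\na_\h V^\h\|_{L^2}=\nu^{-1}\|\pa_3u\|_{L^2}.
\end{equation}
The inequality $\|a\|_{L^4}^4\lesssim\|a\|_{L^2}\|\pa_3a\|_{L^2}\|\na_\h a\|_{L^2}^2$ now shows that $V$ is bounded in $L^4_{t,y}$ and that $V^\h\to0$ in $L^4_{t,y}$. Therefore $\Pi+\cR_{33}(u^2)\to0$ in $L^2_{t,y}$.

The symbol of $\cR_{33}$ is at most $(|\xi_3|/\nu|\xi_\h|)^{\f14}$. We use the law of product
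$$\|ab\|_{H^{-\f14,\f14}}\lesssim\|a\|_{H^{\f38,\f38}}\|b\|_{H^{\f38,\f38}}$$
(see \cite[Lemma 4.5]{CZ} or \cite[Lemma 2.1]{LZ}). It gives
$$\|\cR_{33}(u^2)\|_{L^2}\lesssim\nu^{-\f14}\|u\|_{L^2}^{\f12}\|\na_\h u\|_{L^2}^{\f34}\|\pa_3u\|_{L^2}^{\f34},$$
which tends to $0$ in $L^2_t$.
\end{proof}

\begin{lem}\label{lem5}
{\sl Let $h(z):=\f12\bigl(\sqrt{z^2+\mu}-z\bigr)$, $\kappa:=\f12\sqrt\mu+2\mu\Lambda$ and
$$\Theta:=\Lambda^{-1}q+(1-t)u-h(z)-\kappa t.$$
Then $u_-$, $(u-1)_+$ and $\Theta_+$ tend to $0$ in $L^\infty_t(L^2)$.}
\end{lem}

\begin{proof}
The first two assertions follow by testing $\cL_\mu u=-\pa_3\Pi$ against $u_-$ and $(u-1)_+$, and using \eqref{data} and Lemma \ref{lem4}.

The function $h$ satisfies $z_-\leq h\leq z_-+\f12\sqrt\mu$, $-1\leq h'\leq0$ and $\mu h''\leq\f12\sqrt\mu$. Let $\Psi:=(1-t)\bigl(\Pi+2\mu\nu^{-1}V^r/r\bigr)$. Using \eqref{q}, we compute
$$\cL_\mu'\Theta=-(1+h')u+\mu h''+2\mu(1-t)q-\kappa-\pa_3\Psi\leq u_--\pa_3\Psi.$$
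For $t>0$ the function $\Theta_+$ has compact support, and $\Theta_+\leq\Lambda^{-1}q+|u|$. Testing against it gives
$$\f d{dt}\|\Theta_+\|_{L^2}^2\leq\|\Theta_+\|_{L^2}^2+\|u_-\|_{L^2}^2+\mu^{-1}\|\Psi\|_{L^2}^2.$$
By \eqref{data}, $\Theta_+(0)\leq|u(0)-\phi|$, which tends to $0$ in $L^2$. By Lemma \ref{lem4} and \eqref{Vh}, $\Psi\to0$ in $L^2_{t,y}$. Gronwall's lemma concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}
By \eqref{Vr}, the field $\nu V^\h$ is bounded in $L^2_{t,z}(L^\infty_\h)$. The equation
$$\pa_tu+\dive_\h(\nu V^\h u)+\pa_3(u^2+\Pi)=\mu\D u$$
and the Aubin-Lions lemma show that every sequence $\nu\to\infty$ has a subsequence along which $u\to\bar u$ in $L^2_{\rm loc}$, while $q\rightharpoonup\bar q$ and $\nu V^\h\rightharpoonup B$. The limit satisfies $\na\bar u\in L^2_{t,y}$, $B\in L^2_{t,z}(L^\infty_\h)$ and $\dive_\h B=-\pa_3\bar u$. By \eqref{q} and Lemmas \ref{lem4} and \ref{lem5},
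\begin{gather}
\pa_t\bar u+B\cdot\na_\h\bar u+\tfrac12\pa_3(\bar u^2)=\mu\D\bar u,\qquad\bar u(0)=\phi,\label{lim1}\\
0\leq\bar u\leq1,\qquad\na_\h\bar u=-\bar q\,y_\h,\qquad0\leq\bar q\leq\Lambda\min(1,h+\kappa).\label{lim2}
\end{gather}
In particular $\bar u$ has a value $m(t,z)$ on the axis, and $|\bar u-m|\leq\Lambda r^2/2$.

We integrate \eqref{lim1} in $y_\h$ against a smooth, radially decreasing approximation of the identity $\chi_\sigma$, supported in $r\leq\sigma$. By \eqref{lim2}, the term containing $B$ is $O(\sigma)$ in $L^2_{t,z}$, and
$$\int\chi_\sigma\D_\h\bar u\,dy_\h=\int\bar q\,y_\h\cdot\na_\h\chi_\sigma\,dy_\h\in[-2\Lambda,0].$$
Letting $\sigma\to0$, we obtain
$$\pa_tm+\tfrac12\pa_z(m^2)-\mu\pa_z^2m=\mu g,\qquad|g|\leq2\Lambda,\qquad m(0)=(1-\delta)\alpha.$$
Since $m$ is bounded, parabolic regularity shows that it is continuous and that $\pa_tm,\pa_z^2m\in L^p_{\rm loc}$ for all $p<\infty$.

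Let $m^0$ solve $\pa_tm^0+m^0\pa_zm^0=0$ with the same initial value. It is smooth on $[0,1]\times\R$, because $1+t(1-\delta)\alpha'\geq\delta$. We have
$$\bigl(\pa_t+m\pa_z+(\pa_zm^0)-\mu\pa_z^2\bigr)(m-m^0)=\mu(g+\pa_z^2m^0).$$
The maximum principle gives $|m-m^0|\leq C_\delta\mu$, with $C_\delta$ independent of $\mu$ and of the subsequence.

On the characteristic starting from $z=-\f12$ we have $m^0=(1-\delta)(\f12-\delta)>\f13$. At $t=1$ this characteristic reaches $z=-\f32\delta+\delta^2$. So there is a rectangle $I_1\times I_2\subset\,]0,1[\,\times\,]-2\delta,0[$, depending only on $\delta$, on which $m^0>\f13$. We now fix $\mu$ so small that
$$C_\delta\mu\leq\tfrac1{12},\qquad\tfrac12\sqrt\mu+\kappa\leq\delta.$$
For $(t,z)\in I_1\times I_2$ we then have $m\geq\f14$ and, by \eqref{lim2}, $\bar q\leq3\Lambda\delta$. Consequently
$$\bar u\geq\tfrac14-\tfrac32\Lambda\delta\,r^2\geq\tfrac18\qquad\mbox{for }r\leq R_\delta:=(12\Lambda\delta)^{-\f12}.$$
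This holds for every subsequential limit. Therefore
$$\liminf_{\nu\to\infty}\ \sup_{t\in I_1}\f1{|I_2|}\int_{I_2}\int_{r<R_\delta}u^2\,dy_\h\,dz\geq\f{\pi R_\delta^2}{64}.$$

For $\nu$ large, the cylinder $\{|x_\h|<R_\delta\}\times\nu I_2$ lies in a ball of radius $\nu|I_2|$. By \eqref{vV} and \eqref{init}, for all sufficiently large $\nu$,
$$\sup_{t>0}\|v(t)\|_\cM\geq\f{R_\delta}8\,\f\nu\mu\geq\f{R_\delta}{32}\|v_0\|_\cM.$$
Since $R_\delta\to\infty$ as $\delta\to0$, we can choose $\delta$ with $R_\delta\geq32A$. Theorem \ref{thm3} follows with $K=4/\mu$.\qed

\begin{thebibliography}{99}
\bibitem{Al} N. D. Alikakos, $L^p$ bounds of solutions of reaction-diffusion equations, {\it Comm. Partial Differential Equations} {\bf 4} (1979), 827--868.
\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, {\it Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.
\bibitem{BT} Z. Bradshaw and T.-P. Tsai, Global existence, regularity, and uniqueness of infinite energy solutions to the Navier-Stokes equations, arXiv:1907.00256.
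\bibitem{Ca} C. P. Calder\'on, Existence of weak solutions for the Navier-Stokes equations with initial data in $L^p$, {\it Trans. Amer. Math. Soc.} {\bf 318} (1990), 179--200.
\bibitem{CG} J.-Y. Chemin and I. Gallagher, Large, global solutions to the Navier-Stokes equations, slowly varying in one direction, {\it Trans. Amer. Math. Soc.} {\bf 362} (2010), 2859--2873.
\bibitem{CZ} J.-Y. Chemin and P. Zhang, On the critical one component regularity for 3-D Navier-Stokes system, {\it Ann. Sci. \'Ec. Norm. Sup\'er.} {\bf 49} (2016), 131--167.
\bibitem{FL} P. G. Fern\'andez-Dalgo and P. G. Lemari\'e-Rieusset, Weighted energy estimates for the incompressible Navier-Stokes equations and applications to axisymmetric solutions without swirl, arXiv:2010.00868.
\bibitem{FK} H. Fujita and T. Kato, On the Navier-Stokes initial value problem I, {\it Arch. Ration. Mech. Anal.} {\bf 16} (1964), 269--315.
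\bibitem{HL} T. Hao and Y. Liu, The influence of viscous coefficients on the lifespan of 3-D anisotropic Navier-Stokes system, arXiv:2111.12368.
\bibitem{KMT} K. Kang, H. Miura and T.-P. Tsai, An $\epsilon$-regularity criterion and estimates of the regular set for Navier-Stokes flows in terms of initial data, arXiv:2006.13145.
\bibitem{Ka} T. Kato, Strong $L^p$-solutions of the Navier-Stokes equation in $\R^m$, with applications to weak solutions, {\it Math. Z.} {\bf 187} (1984), 471--480.
\bibitem{KT} H. Koch and D. Tataru, Well-posedness for the Navier-Stokes equations, {\it Adv. Math.} {\bf 157} (2001), 22--35.
\bibitem{La} O. A. Ladyzhenskaya, Unique global solvability of the three-dimensional Cauchy problem for the Navier-Stokes equations in the presence of axial symmetry, {\it Zap. Nau\v cn. Sem. LOMI} {\bf 7} (1968), 155--177.
\bibitem{LZ} Y. Liu and P. Zhang, Global well-posedness of 3-D anisotropic Navier-Stokes system with large vertical viscous coefficient, arXiv:1708.04731.
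\bibitem{Mo} J. Moser, A Harnack inequality for parabolic differential equations, {\it Comm. Pure Appl. Math.} {\bf 17} (1964), 101--134.
\bibitem{PZ} M. Paicu and P. Zhang, Global strong solutions to 3-D Navier-Stokes system with strong dissipation in one direction, arXiv:1812.06260.
\bibitem{RS} G. Raugel and G. R. Sell, Navier-Stokes equations on thin 3D domains. I, {\it J. Amer. Math. Soc.} {\bf 6} (1993), 503--568.
\bibitem{St} E. M. Stein, {\it Harmonic Analysis}, Princeton University Press, 1993.
\bibitem{UY} M. R. Ukhovskii and V. I. Yudovich, Axially symmetric flows of ideal and viscous fluids filling the whole space, {\it J. Appl. Math. Mech.} {\bf 32} (1968), 52--61.
\end{thebibliography}

\end{document}
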